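# A short proof of the occupation time limit theorems for infinite variance branching systems in equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miłoś proved that the occupation time fluctuations of the $(d,\alpha,\beta)$-branching system in equilibrium converge, in intermediate dimensions, to a self-similar stable process. We give a short proof that uses no earlier occupation time result. The characteristic function is written as one integral over the whole time axis, and the nonlinear error is removed by splitting the space-time Green kernel into an $L^1$ part and an $L^{1+\beta}$ part. This step is the same in every dimension $d>\alpha/\beta$, so we also obtain complete proofs in critical and large dimensions.

## 1. Introduction

### The model

Fix $0<\alpha\le2$, $0<\beta<1$, $V>0$ and a dimension $d>\alpha/\beta$. Put
$$q=1+\beta,\qquad c=\frac Vq,\qquad K=\Big(-c\cos\frac{\pi q}2\Big)^{1/q},\qquad \gamma=\frac{d\beta}{\alpha q}.$$
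The assumption on $d$ says that $\gamma>1/q$. The intermediate, critical and large dimensions correspond to $\gamma<1$, $\gamma=1$ and $\gamma>1$.

Particles move independently in $\mathbb R^d$ as standard symmetric $\alpha$-stable processes, with semigroup $P_t$ and density $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$. We set $p_t=0$ for $t\le0$ and $G=\int_0^\infty P_t\,dt$. Each particle branches at rate $V$, with offspring generating function $z+(1-z)^q/q$. This law has mean one, so the descendants at time $t$ of a particle at $x$ have mean density $p_t(\cdot-x)$.

Let $\lambda$ be Lebesgue measure, and let $\Pi_\ell$ be the configuration at time $\ell$ of the system started from a Poisson field of intensity $\lambda$. As $\ell\to\infty$, $\Pi_\ell$ converges in law, for the vague topology, to a point process of intensity $\lambda$ [8]. This limit is by definition the *equilibrium*. Let $(N_t)_{t\ge0}$ be the system started in equilibrium, and let
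$$X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-\lambda)\,ds .$$
Since $\mathbb EN_s=\lambda$, this is a continuous process in the space $\mathcal S'(\mathbb R^d)$ of tempered distributions.

Let $M$ be the $q$-stable random measure on $\mathbb R\times\mathbb R^d$ with Lebesgue control measure and skewness $1$ [12, Chapter 3]. For real $f\in L^q$, it satisfies
$$\mathbb Ee^{i\int f\,dM}=\exp\Big\{-\iint|f|^q\Big(1-i\operatorname{sgn}(f)\tan\frac{\pi q}2\Big)\Big\},$$
where $\iint$ is the Lebesgue integral over $\mathbb R\times\mathbb R^d$. With the principal branch of the power, this reads
$$\mathbb Ee^{iK\int f\,dM}=e^{J(f)},\qquad J(f):=c\iint(-if)^q. \tag{1}$$

### The theorems

The main theorem of Miłoś [10, Theorem 2.1] is the following.

**Theorem 1.** *Let $\alpha/\beta<d<\alpha q/\beta$, and let $F_T=T^H$ with*
$$H=1+\frac1q-\gamma=\frac{2+\beta-d\beta/\alpha}{1+\beta}.$$
*Then for every $\tau>0$, $X_T\Rightarrow K\eta\lambda$ in $C([0,\tau],\mathcal S'(\mathbb R^d))$ as $T\to\infty$, where*
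$$\eta_t=\int f_t\,dM,\qquad f_t(r,x)=\int_0^tp_{s-r}(x)\,ds .$$

The parts of $\int f_t\,dM$ over $r\ge0$ and $r<0$ are the independent processes $\eta^1$ and $\eta^2$ of [10].

The companion results [10, Theorems 2.3 and 2.4] involve *space-time convergence*. This means that, for every $\tau>0$, the random distributions $\Phi\mapsto\int_0^\tau\langle X_T(t),\Phi(t,\cdot)\rangle\,dt$ converge in law in $\mathcal S'(\mathbb R^{1+d})$. The limits are stable Lévy processes, taken with càdlàg paths.

**Theorem 2.** *In both cases below, $X_T\to X$ in finite-dimensional distributions and in the space-time sense.*

*(a) If $d=\alpha q/\beta$ and $F_T=(T\log T)^{1/q}$, then $X(t)=K\kappa^{1/q}\xi_t\lambda$, where*
$$\xi_t=M([0,t]\times[0,1]^d),\qquad \kappa=q\int\Big(\int_0^1p_u(x)\,du\Big)^\beta p_1(x)\,dx.$$

*(b) If $d>\alpha q/\beta$ and $F_T=T^{1/q}$, then $\langle X(t),\varphi\rangle=K\int 1_{[0,t]}(r)\,G\varphi(x)\,M(dr,dx)$.*

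In the arXiv version of [10], the exponent $1/q$ in $K$ is misprinted as $q$, and a minus sign is missing in the law of $M$. The constants above agree with [3, 4] and with the Laplace transform computed in [10].

### Previous proofs

Bojdecki, Gorostiza and Talarczyk [3, 4] proved the analogous theorems for the Poisson initial state, following single-time results of Iscoe [9] and of Dawson, Gorostiza and Wakolbinger [6]. The only proof of Theorem 1 that I know is the one in [10], which is built on [3]. Together they proceed as follows.

1. They compute Laplace transforms for nonnegative test functions. A separate argument passes to characteristic functions, and the space-time method of [5] identifies the limit.
2. The Poisson part produces three error terms ($I_2,J_1,J_2$ in [3]), each with its own estimate.
3. The equilibrium part needs a second nonlinear equation and three more error terms ($B_{11},B_{12},B_2$ in [10]). The term worked out there is an iterated integral, treated separately for small and large times with specially chosen Young exponents.
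4. Complex versions of both equations are then introduced to prove tightness.

The proof of Theorem 2 is omitted in [10]. In the Poisson case [4], the error terms are estimated again for critical and for large dimensions.

### What is new

The theorems are known, and the contribution is the proof. One complex equation on the whole time axis (Lemma 1) gives both convergence and tightness, for test functions of either sign. All the error estimates above, in all three regimes, are replaced by Lemma 2, whose proof takes a few lines and uses no rescaling and no iterated integrals. What remains is linear. The Poisson theorems are not used, and follow as by-products.

Several ingredients are borrowed. Comparing the solution of the branching equation with its linear part is classical [9, 6]. The rescaling in Section 4 and the use of characteristic functions for tightness are as in [3]. The constant $\kappa$ is computed by differentiating in $T$, as in [4].

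Apart from the existence of the equilibrium and textbook analysis, we use three general criteria.

* **Billingsley** [2, Theorem 12.3]. Continuous real processes $Y_n$ with $Y_n(0)=0$ are tight in $C[0,\tau]$ if $\mathbb P(|Y_n(t)-Y_n(s)|\ge\delta)\le C\delta^{-a}|t-s|^b$ for all $n,s,t$ and $\delta>0$, with fixed $a\ge0$ and $b>1$.
* **Mitoma** [11, Theorems 3.1 and 5.3]. Continuous $\mathcal S'$-valued processes $Y_n$ converge in law in $C([0,\tau],\mathcal S')$ if each sequence $\langle Y_n,\varphi\rangle$ is tight in $C[0,\tau]$ and all vectors $(\langle Y_n(t_j),\varphi_j\rangle)_{j\le m}$ converge in law.
* **Lévy–Fernique** [7] (see also [1]), needed only for Theorem 2. Random elements $Y_n$ of $\mathcal S'(\mathbb R^k)^m$ converge in law to $Y$ if their characteristic functionals converge pointwise to that of $Y$.

## 2. The characteristic function

For a function $g$ on $\mathbb R\times\mathbb R^d$, write $g_s=g(s,\cdot)$. Norms are taken over all variables of a function. Constants $C$ never depend on $T\ge3$.

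Put $\rho(x)=(1+|x|)^{-d-2}$. A *test function* is a real Borel function $\Psi$ with $|\Psi|\le C\,1_{[0,\tau]}\otimes\rho$ for some $C$ and $\tau$. Define
$$Z(\Psi)=\int_0^\infty\langle N_s-\lambda,\Psi_s\rangle\,ds,\qquad \Psi_T(s,x)=F_T^{-1}\Psi(s/T,x).$$

The space-time potential operator is
$$Ug(r,x)=\int_0^\infty P_ug_{r+u}(x)\,du,\qquad r\in\mathbb R .$$
It is a convolution on $\mathbb R^{1+d}$. Split the integral at $u=R$ to write $U=U_{\le R}+U_{>R}$. We have $\|p_u\|_1=1$, $\|p_u\|_q=Cu^{-\gamma}$ and $q\gamma>1$. So the first kernel is in $L^1$ and the second is in $L^q$, and Young's inequality gives
$$\|U_{\le R}\,g\|_q\le R\,\|g\|_q,\qquad \|U_{>R}\,g\|_q\le CR^{1/q-\gamma}\|g\|_1 . \tag{2}$$
Since $P_u\rho\le C\min(1,u^{-d/\alpha})$ and $d>\alpha$, we also have
$$U(1_{[s,t]}\otimes\rho)\le C\min(1,t-s). \tag{3}$$

**Lemma 1.** *Let $\Psi$ be a test function and $h=-i\Psi$. There is a function $v$ on $\mathbb R\times\mathbb R^d$, with $\operatorname{Re}v\ge0$ and $|v|\le U|\Psi|$, such that $g:=hv+cv^q$ is integrable and*
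$$v=Uh-Ug,\qquad \mathbb Ee^{iZ(\Psi)}=\exp\iint g .$$

*Proof.* Let $\mathbb E_{r,x}$ refer to the system started from one particle at $x$ at time $r\in\mathbb R$, and set
$$v(r,x)=1-\mathbb E_{r,x}\exp\Big(-\int_r^\infty\langle N_s,h_s\rangle\,ds\Big).$$
Then $|1-v|\le1$, so $\operatorname{Re}v\ge0$. The inequality $|1-e^{iy}|\le|y|$ and the formula for the mean density give $|v|\le U|\Psi|$. Hence $v\in L^q\cap L^\infty$ by (2), and $g\in L^1$.

*The equation.* Let $\zeta$ be the stable motion. Put $k=V+h$ and $e(r,s)=\exp(-\int_r^sk(u,\zeta_u)\,du)$. Conditioning on the first branching gives
$$1-v(r,x)=\mathbb E_{r,x}\int_r^\infty e(r,s)\,(V-Vv+cv^q)(s,\zeta_s)\,ds .$$
Subtract this from $1=\int_r^\infty e(r,s)k(s,\zeta_s)\,ds$ to get
$$v(r,x)=\mathbb E_{r,x}\int_r^\infty e(r,s)\,b(s,\zeta_s)\,ds,\qquad b:=h+Vv-cv^q .$$
Now insert $e(r,s)=1-\int_r^sk(u,\zeta_u)e(u,s)\,du$ and use the Markov property at time $u$. Fubini's theorem applies because $b$ is bounded and vanishes for large $s$. The result is $v=Ub-U(kv)=Uh-Ug$.

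*The equilibrium.* For a configuration $\mu$ and an integrable $w$ with $|1-w|\le1$, let $Q(\mu,w)=\prod_{x\in\mu}(1-w(x))$. By the branching property,
$$\mathbb Ee^{iZ(\Psi)}=e^{\iint h}\;\mathbb EQ(N_0,v_0).$$
Consider instead a Poisson system started at time $-\ell\le0$. Since $h$ vanishes at negative times, conditioning at time $0$ and at time $-\ell$ gives $\mathbb EQ(\Pi_\ell,v_0)=\exp(-\int v(-\ell,x)\,dx)$. Integrating $v=Uh-Ug$ over $x$, we obtain
$$e^{\iint h}\;\mathbb EQ(\Pi_\ell,v_0)=\exp\iint_{r\ge-\ell}g . \tag{4}$$

It remains to check that $\mathbb EQ(\Pi_\ell,w)\to\mathbb EQ(N_0,w)$ as $\ell\to\infty$. If $w$ is continuous with compact support, this holds because $Q(\cdot,w)$ is bounded and vaguely continuous. Any other $w$ is an $L^1$ limit of such functions, since cutting off and mollifying preserve $|1-w|\le1$. The approximation is uniform in $\ell$, because $|Q(\mu,w)-Q(\mu,w')|\le\langle\mu,|w-w'|\rangle$ and both $\Pi_\ell$ and $N_0$ have intensity $\lambda$. ∎

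## 3. Linearisation

On the closed right half-plane, $|z^q-w^q|\le q(|z|+|w|)^\beta|z-w|$. For functions $f,\tilde f$ with values there, Hölder's inequality gives
$$\|f^q-\tilde f^q\|_1\le q\,(\|f\|_q+\|\tilde f\|_q)^\beta\,\|f-\tilde f\|_q . \tag{5}$$
In particular, $J$ is uniformly continuous on bounded subsets of real $L^q$.

**Lemma 2.** *Suppose that $T/F_T^2\to0$, and let $\Psi$ be a test function for which $\|U|\Psi_T|\|_q$ is bounded in $T$. Then*
$$\mathbb Ee^{iZ(\Psi_T)}=\exp\big(J(U\Psi_T)+o(1)\big).$$

*Proof.* Let $h,v,g$ be given by Lemma 1 for $\Psi_T$. Then $\|v\|_q\le C$ and $\|h\|_1\le CT/F_T$, and (3) gives $|h|+|v|\le C/F_T$. Therefore
$$\|hv\|_1\le CT/F_T^2\to0,\qquad \|g\|_1\le C,\qquad \|g\|_\infty\to0 .$$
The last two facts imply $\|g\|_q\to0$. By (2), for every $R$,
$$\limsup_{T\to\infty}\|v-Uh\|_q=\limsup_{T\to\infty}\|Ug\|_q\le CR^{1/q-\gamma}.$$
Letting $R\to\infty$ shows that $\|v-Uh\|_q\to0$. By (5), $\iint g=c\iint(Uh)^q+o(1)=J(U\Psi_T)+o(1)$. ∎

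In Theorems 1 and 2 we have $F_T\ge T^{1/q}$ and $q<2$, so the condition $T/F_T^2\to0$ always holds.

We call $(ab^d)^{1/q}f(ar,bx)$, with $a,b>0$, a *dilation* of $f$. Dilations preserve both $\|f\|_q$ and $J(f)$.

## 4. Proof of Theorem 1

Here $1/q<\gamma<1$, so $1/q<H<1$.

**The limit kernel.** Split $p_u$ into its parts with $u\le t$ and $u>t$:
$$f_t(r,x)=\int_0^t1_{[0,t]}(r+u)\,p_u(x)\,du+\int_0^t1_{\{s-r>t\}}\,p_{s-r}(x)\,ds .$$
Minkowski's inequality gives
$$\|f_t\|_q\le t^{1/q}\int_0^t\|p_u\|_q\,du+t\Big(\int_t^\infty\|p_u\|_q^q\,du\Big)^{1/q}=Ct^H. \tag{6}$$
In particular, $\eta$ is well defined.

**Finite-dimensional distributions.** For a test function $\Psi$, put $A_y(r,x)=\int p_{u-r}(x)\Psi(u,y)\,du$. By the scaling of $p$ and the value of $H$,
$$T^{(1+d/\alpha)/q}\;U\Psi_T(Tr,T^{1/\alpha}x)=\int A_y(r,x-T^{-1/\alpha}y)\,dy . \tag{7}$$
The left side is a dilation of $U\Psi_T$.

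If $|\Psi|\le C\,1_{[s,t]}\otimes\rho$, then (6) gives $\|A_y\|_q\le C\rho(y)(t-s)^H$. Applying (7) to $|\Psi|$, we get
$$\|U|\Psi_T|\|_q\le C(t-s)^H . \tag{8}$$
Translations are continuous in $L^q$. So, by Minkowski's inequality and dominated convergence in $y$, the right side of (7) tends to $\int A_y\,dy$ in $L^q$. Lemma 2 now gives
$$\mathbb Ee^{iZ(\Psi_T)}\to\exp J\Big(\int A_y\,dy\Big).$$
Take $\Psi=\sum_j1_{[0,t_j]}\otimes\varphi_j$ with $\varphi_j\in\mathcal S(\mathbb R^d)$. Then
$$Z(\Psi_T)=\sum_j\langle X_T(t_j),\varphi_j\rangle,\qquad \int A_y\,dy=\sum_j\langle\lambda,\varphi_j\rangle f_{t_j}.$$
By (1), the vector $(\langle X_T(t_j),\varphi_j\rangle)_j$ converges in law to $(K\eta_{t_j}\langle\lambda,\varphi_j\rangle)_j$.

**Tightness.** Fix $\varphi\in\mathcal S(\mathbb R^d)$. For $0\le s<t$, put $\Delta=t-s$ and $\Psi=1_{[s,t]}\otimes\varphi$, so that
$$Y:=Z(\Psi_T)=\langle X_T(t)-X_T(s),\varphi\rangle .$$
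The constants below do not depend on $s$, $t$ or $\theta$. By (3), and since $1<2H<2$,
$$\|\Psi_T\|_1\,\|U|\Psi_T|\|_\infty\le CT^{-2H}\min\big(T\Delta,(T\Delta)^2\big)\le C\Delta^{2H}.$$
Apply Lemma 1 to $\theta\Psi_T$, with $\theta\in\mathbb R$, and put $a=|\theta|\Delta^H$. The last bound and (8) give $\|g\|_1\le C(a^2+a^q)$. Since $|1-e^z|\le\min(2,|z|)$ whenever $|e^z|\le1$,
$$|1-\mathbb Ee^{i\theta Y}|\le\min\big(2,\,C(a^2+a^q)\big)\le Ca^q .$$
The usual truncation inequality now yields, for all $\delta>0$,
$$\mathbb P(|Y|\ge\delta)\le\frac\delta2\int_{-2/\delta}^{2/\delta}(1-\mathbb Ee^{i\theta Y})\,d\theta\le C\delta^{-q}\,(t-s)^{qH}.$$
As $qH>1$, Billingsley's criterion gives tightness of $\langle X_T,\varphi\rangle$ along any sequence $T\to\infty$. Mitoma's theorem completes the proof, and also shows that $\eta$ has a continuous version. ∎

## 5. Proof of Theorem 2

The two modes of convergence correspond to the test functions
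$$\Psi=\sum_j1_{[0,t_j]}\otimes\varphi_j\qquad\text{and}\qquad\Psi=\int_0^\tau1_{[0,t]}\otimes\Phi_t\,dt,$$
where $\varphi_j\in\mathcal S(\mathbb R^d)$ and $\Phi\in\mathcal S(\mathbb R^{1+d})$. For these, $Z(\Psi_T)$ equals $\sum_j\langle X_T(t_j),\varphi_j\rangle$ and $\int_0^\tau\langle X_T(t),\Phi_t\rangle\,dt$, respectively. In both cases $\bar\Psi(r):=\int\Psi(r,x)\,dx$ has bounded variation.

The same functionals of $X$ equal $K\int L\Psi\,dM$, where
$$L\Psi(r,x)=\kappa^{1/q}\,\bar\Psi(r)\,1_{[0,1]^d}(x)\ \text{ in case (a)},\qquad L\Psi(r,x)=G\Psi_r(x)\ \text{ in case (b)}.$$
For the sum this is the definition of $X$. For the integral it follows by taking Riemann sums. Their kernels converge in $L^q$ by dominated convergence, since $L(1_{[0,\tau]}\otimes\rho)\in L^q$, as we check in each case below.

By Lemma 2, (1) and the Lévy–Fernique theorem, it is enough to prove the following.

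**Claim.** *If $\Psi$ is a test function and $\bar\Psi$ has bounded variation, then $\|U\Psi_T\|_q$ is bounded and $J(U\Psi_T)\to J(L\Psi)$.*

Indeed, the Claim for $1_{[0,\tau]}\otimes\rho$ supplies the hypothesis of Lemma 2. To prove the Claim, put
$$B_T(r,x):=F_T\,U\Psi_T(Tr,x)=\int_0^\infty P_u\Psi_{r+u/T}(x)\,du . \tag{9}$$
Then $T^{1/q}F_T^{-1}B_T$ is a dilation of $U\Psi_T$.

### Large dimensions ($\gamma>1$)

The bound $\|P_u\rho\|_q\le C\min(1,u^{-\gamma})$ is integrable in $u$, so $G\rho\in L^q$. As a function of $(r,x)$, the integrand in (9) has $L^q$ norm at most $C\|P_u\rho\|_q$. For each $u$ it tends to $P_u\Psi_r(x)$ in $L^q$, by continuity of translations. Minkowski's inequality and dominated convergence give $B_T\to L\Psi$ in $L^q$. Since $F_T=T^{1/q}$, the Claim follows.

### Critical dimension ($\gamma=1$)

Let $\Gamma_T=\int_1^Tp_u\,du$. We first show that
$$\|B_T-\bar\Psi\otimes\Gamma_T\|_q\le C . \tag{10}$$
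The part $u\le1$ of (9) has norm at most $\|\Psi\|_q$. By (2), the part $u>T$ has norm
$$F_T\,T^{-1/q}\,\|U_{>T}\Psi_T\|_q\le C\|\Psi\|_1.$$
For $1<u\le T$, write
$$P_u\Psi_{r+u/T}(x)-\bar\Psi(r)p_u(x)=\int\big(p_u(x-y)-p_u(x)\big)\Psi(r+\tfrac uT,y)\,dy+\big(\bar\Psi(r+\tfrac uT)-\bar\Psi(r)\big)p_u(x).$$

For the first term, note that $\nabla p_1\in L^q$, because $p_1$ is a mixture of Gaussian densities whose variance has all negative moments. By scaling, $\|p_u(\cdot-y)-p_u\|_q\le C|y|u^{-1-1/\alpha}$. Also $\int|y|\rho(y)\,dy<\infty$.

For the second term, $\bar\Psi$ is bounded and of bounded variation, so $\|\bar\Psi(\cdot+u/T)-\bar\Psi\|_q\le C(u/T)^{1/q}$.

The difference therefore has norm at most $Cu^{-1-1/\alpha}+Cu^{-1}(u/T)^{1/q}$. The integral of this over $[1,T]$ is bounded, which proves (10).

Next, $\partial_t\Gamma_t^q=q\,\Gamma_t^\beta p_t$. By scaling and the identity $\beta(1-d/\alpha)=-1$,
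$$\|\Gamma_T\|_q^q=\int_1^T\kappa(t)\,\frac{dt}t,\qquad \kappa(t):=q\int\Big(\int_{1/t}^1p_u\,du\Big)^\beta p_1\,dx\ \uparrow\ \kappa .$$
The limit $\kappa$ is finite because $z^\beta\le1+z$ for $z\ge0$ and $p_1$ is bounded. Hence $\|\Gamma_T\|_q^q\sim\kappa\log T$.

Now $(\log T)^{-1/q}B_T$ is a dilation of $U\Psi_T$. By (10) it is bounded in $L^q$, and by (5) and (10),
$$J(U\Psi_T)=\frac{\|\Gamma_T\|_q^q}{\log T}\;c\int(-i\bar\Psi(r))^q\,dr+o(1)\ \longrightarrow\ J(L\Psi).$$
This proves the Claim and Theorem 2. ∎

**Remark (Poisson initial state).** Formula (4) with $\ell=0$ is the formula of Lemma 1 for the Poisson initial state, with $\iint g$ restricted to $r\ge0$. Dilations preserve this half-space, and all our estimates remain valid on it. The same proof therefore gives the limit theorems of [3, 4]. In Theorem 1, $\eta$ is replaced by $\eta^1$. In Theorem 2 the limits are unchanged, because $L\Psi$ vanishes for $r<0$.
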